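\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\title{The Least Losses of a Periodic Array of Wires of Given Thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find how small the losses of a negative permittivity wire array can be, over all three-dimensional shapes with an inductive response. If the wires have thickness $d$ below the skin depth $\delta$, the least loss is of order $kd$ in the good-conductor limit, where $k$ is the wave number. The lower bound follows from Maxwell's equations and the balance of forces, and its constant is sharp for thin round wires. The order $kd$ is reached by hollow braided cables. They have the real permittivity of thick wires, with losses multiplied by $d/(\sqrt3\,\delta)$. Thin wires can therefore outperform thick ones by an arbitrarily large factor.
\end{abstract}

Below a cut-off frequency a square array of metal wires has a negative effective permittivity $\epsilon$ [1], and Cu arrays supply the electric response of left-handed materials [2]. Garcia and Ponizovskaya [3] simulated such arrays. They found ${\rm Im}\,\epsilon$ dominant at 11 GHz for wires 0.003 cm thick, and proposed wires 10 to 20 times thicker. Marko\v{s} and Soukoulis [4] obtained much smaller losses for the thin wires, but also found that the loss falls with thickness, as do the formulas for round wires [5]. Balafendiev et al.\ [6] optimized the radius $b$ in the quality factor $(2b/\delta)[\ln(a/2\pi b)+0.5275]$, where $a$ is the period. The best radius is a fixed fraction of the wavelength, so the best loss is of order $k\delta$. General bounds on electromagnetic response are reviewed in [7], but we know of none that gives the least loss of a wire array in terms of its thickness. In power engineering, on the other hand, it has long been known that transposed strands (litz wire, Roebel bars) defeat the skin effect. Quasi-static models then give an optimized resistance proportional to the strand diameter [8]; concentric shells have also been used [9]. This raises the question of what thickness can achieve when the shape is free.

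We answer it with a lower bound valid for any shape and a construction of matching order. The idea of transposition, and the balance between direct and eddy losses behind it, belong to the work just cited. What we add is the bound, its sharp constant, and a proof from the full Maxwell equations, charges included, that braided arrays reach its order. All results are analytical.

Take a periodic cell $|x|,|y|<a/2$, $0<z<h$, with $h\le a$ and $ka\le\pi$. The metal is an open set $M$ that does not touch the side walls. It has conductivity $\sigma$, and $\delta^2=2/(\omega\mu_0\sigma)$. We say that it has thickness at least $d$ if it is a union of balls of diameter $d$. This allows tubes, foils, helices, braids and many wires per cell. Fields are r.m.s.\ amplitudes varying as $e^{-i\omega t}$. We write $\langle\cdot\rangle$ for the cell average, $\|F\|^2=\langle|F|^2\rangle$, and $\|F\|_M$ for the norm of $F$ restricted to $M$.

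Split the current into mean, transverse and longitudinal parts, $J=\langle J\rangle+J_T+J_L$. Let $A[J]$ have Fourier coefficients $\mu_0\hat J_T(\xi)/(|\xi|^2-k^2)$ for $\xi\ne0$, and mean zero. As in source-driven homogenization [10], we impress the field $(E_0-i\omega B_0x)\hat z$, which consists of the first two terms of a wave travelling along $x$. Maxwell's equations become
\begin{equation}
J/\sigma=E_0\hat z+i\omega{\cal A}[J]\ \ {\rm in}\ M,\qquad
{\cal A}[J]=A[J]-\mu_0J_L/k^2-B_0x\hat z ,
\end{equation}
with $J=0$ outside $M$. The magnetic field is $B={\rm curl}\,A+B_0\hat y$, and the electrostatic field is $E_L=J_L/(i\omega\epsilon_0)$. Since $|\xi|\ge2k$,
\begin{equation}
{\rm curl}\,J=i\omega\sigma B\ \ {\rm in}\ M,\qquad
\|\nabla B\|\le\tfrac43\mu_0\|J\| .
\end{equation}
We prescribe $B_0$ and $j=\langle J_z\rangle$, and let $E_0$ adjust. The linear part of ${\cal A}$ is real, symmetric and bounded, so (1) has a unique solution by the Lax--Milgram lemma.

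The electric problem has $B_0=0$ and defines $\epsilon=1+ij/(\omega\epsilon_0E_0)$. The magnetic problem has $j=0$ and defines $1/\mu=1+\mu_0\langle xJ_z\rangle/B_0$. Put $\epsilon''={\rm Im}\,\epsilon$ and $\nu=-{\rm Im}(1/\mu)$. The Joule power $P=\|J\|^2/\sigma$ in the two problems is
\begin{equation}
P_E=\omega\epsilon_0\epsilon''|E_0|^2,\qquad P_B=\omega\nu|B_0|^2/\mu_0 .
\end{equation}
A wave has both fields, so we measure its loss by $\epsilon''+\nu$. The importance of accumulated charge is measured by
\[
\theta=\big(\|E_L^E\|\,\|B^B\|+\|E_L^B\|\,\|B^E\|\big)/|E_0B_0| .
\]
Superscripts label the problem, and $E_0$ is that of the electric problem. For straight parallel wires of any section $\theta=0$. We call an array inductive if $\theta\le1$.

The results are the following.

(i) Every array of thickness at least $d$ satisfies
\begin{equation}
\sqrt{\epsilon''\nu}\ \ge\ \frac{k\min(d,\delta)}{100}\,\big(|\epsilon-1|-\theta\big).
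\end{equation}

(ii) Let the array consist of endless round wires of diameter $d$, whose axes have curvature at most $\kappa$. Suppose that the concentric tubes of diameter $3d/2$ do not overlap and that $\zeta=\kappa d+d^2/\delta^2$ is small. Then, with an absolute constant $C$,
\begin{equation}
\sqrt{\epsilon''\nu}\ \ge\ \frac{kd}{4}\,(1-C\zeta)\big(|\epsilon-1|-C\theta\big).
\end{equation}
The constant $1/4$ cannot be increased.

(iii) Fix $a$, $k$ and $b<a/2$. Let $\epsilon_t$ be the permittivity of the array of perfectly conducting tubes of radius $b$. For real $j$ and $B_0$, let $K$ be the surface current on a tube and $B_\pm$ the fields on its two faces. For each small ratio $d/\delta$ there are cables of round wires of diameter $d$ such that, as $\delta\to0$ at this ratio, $\epsilon\to\epsilon_t$, $\theta\to0$, and in both problems
\begin{equation}
\limsup\frac Pd\le(1+\eta)\frac{\omega\mu_0}{4\sqrt3\,a^2}
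\oint\Big[K^2+\frac{B_-^2+B_-B_++B_+^2}{\mu_0^2}\Big]ds .
\end{equation}
Here $\eta\to0$ as $d/\delta\to0$.

(iv) Let $\Lambda(d)$ be the infimum of $\epsilon''+\nu$ over all inductive arrays of thickness at least $d$ with ${\rm Re}\,\epsilon\le-1$. There is an absolute constant $C$ such that, for each fixed $d/\delta\le1$ and all sufficiently small $k\delta$,
\begin{equation}
kd/50\le\Lambda(d)\le Ckd .
\end{equation}
For $d\ge\delta$ one always has $\Lambda(d)\ge k\delta/50$.

Both lower bounds come from the balance of momentum, a Rellich identity [11]. The $x$ component of $J^*\times{\rm curl}\,A$ is $J^*\cdot\partial_xA-J^*\cdot\nabla A_x$. By Parseval's formula the first term has an imaginary average. Hence every solution of (1) obeys
\begin{equation}
{\rm Re}(j^*B_0)=-{\rm Re}\langle J^*\cdot(B\times\hat x)\rangle
-{\rm Re}\langle J_L^*\cdot\nabla A_x\rangle .
\end{equation}
Suppose the right side is a sum $F_1+F_2$ of Hermitian forms with two properties. First, $|F_1|\le P/(\omega\ell)$ for some length $\ell$. Second, the cross terms of $F_2$ between the electric and magnetic solutions total at most $c_1\omega\epsilon_0\theta|E_0B_0|$. Apply (8) to $J^E\pm\tau J^B$, subtract, and choose the phase of $\tau$. This gives
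\[
|\tau|\,|jB_0|\le\frac{P_E+|\tau|^2P_B}{\omega\ell}+|\tau|\,c_1\omega\epsilon_0\theta|E_0B_0| .
\]
Optimizing $|\tau|$ and using (3) and $|j|=\omega\epsilon_0|\epsilon-1||E_0|$, we obtain
\begin{equation}
\sqrt{\epsilon''\nu}\ge\tfrac12k\ell\,\big(|\epsilon-1|-c_1\theta\big).
\end{equation}
The last term of (8) qualifies as $F_2$ with $c_1=1$, because $\|\nabla A_x\|\le\|B\|$.

To prove (i) we bound $B$ in the metal. Put $r=\frac12\min(d,\delta)$. Choose a maximal periodic family of disjoint balls $D_n\subset M$ of radius $r$, using a multiple of the period $h$ if necessary. The concentric balls of radius $3r$ cover $M$. Let $p$ be the position relative to the centre of $D_n$, let $\psi=(r^2-|p|^2)/2$, and let $B_n$ be the mean of $B$ on $D_n$ with weight $\psi$. Test the first equation of (2) with $\psi B_n^*$. The means of $\psi$ and $|{\rm curl}(\psi B_n)|^2$ on $D_n$ are $r^2/5$ and $2r^2|B_n|^2/5$, so
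\[
|D_n|\,|B_n|^2\le\frac{10}{(\omega\sigma r)^2}\int_{D_n}|J|^2 .
\]
Intersect each ball of radius $3r$ with the Voronoi cell of its centre. The resulting sets $V_n\supset D_n$ are convex and disjoint, cover $M$, and have $|V_n|\le27|D_n|$.

On a convex set of diameter $L$, the $L^2$ distance of a function from its mean is at most $L/\pi$ times the $L^2$ norm of its gradient [12]. Replacing the mean by $B_n$ multiplies the squared distance by at most $|V_n|\int\psi^2/(\int\psi)^2\le27\cdot10/7$, by the Schwarz inequality. Summing over $n$ and using (2) and $r\le\delta/2$,
\[
\|B\|_M\le\frac{\sqrt{270}}{\omega\sigma r}\|J\|+\sqrt{\frac{270}7}\,\frac{6r}\pi\|\nabla B\|
\le\frac{25}{\omega\sigma r}\|J\| .
\]
Thus (9) holds with $\ell=r/25$, which is (4). Only the covering by enlarged balls was used, so the proof also applies to the square prisms of [3].

To prove (ii), put $r=d/2$ and write points of a wire as $\gamma(s)+p$. Here $s$ is arc length on the axis, $t=\gamma'$, and $p\perp t$. The volume element is $(1-\gamma''\cdot p)\,ds\,d^2p$, and $\nabla s=t/(1-\gamma''\cdot p)$. Let $I(s)$ be the current through the section and $\beta(s)$ the mean of $B$ on it, with parts $\beta_\parallel$ and $\beta_\perp$ along and across $t$. The Poincar\'e inequality on a disc and differentiation of the mean give
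\[
\|B-\beta\|_M+r\|\beta'\|_M\le Cr\|\nabla B\|\le C\zeta\|J\|/(\omega\sigma r).
\]
Define $\beta_1=\beta_\perp+\frac12\beta_\parallel$, $\psi=(r^2-|p|^2)/2$, and
\[
X=\Big\|\frac{It}{\pi r^2}\Big\|_M,\qquad
Y=\frac{\omega\sigma r}2\Big(\|\beta_\perp\|_M^2+\tfrac12\|\beta_\parallel\|_M^2\Big)^{1/2},\qquad Z^2=X^2+Y^2 .
\]
We use the test field $U=It/(\pi r^2)+i\omega\sigma\,{\rm curl}(\psi\beta_1)$. We have ${\rm curl}(\psi\beta_1)=\beta_1\times p+O(r^2|\beta'|+r^2\kappa|\beta|)$, and $\beta_1\times p$ has zero mean on each section. The section means of $|\beta_1\times p|^2$ and of $\psi\beta\cdot\beta_1^*$ both equal $\frac14r^2(|\beta_\perp|^2+\frac12|\beta_\parallel|^2)$. Integrating by parts with (2), we find
\[
\|U\|_M\le(1+C\zeta)Z+C\zeta\|J\|,\qquad
{\rm Re}\langle J\cdot U^*\rangle\ge(1-C\zeta)Z^2-C\zeta Z\|J\| .
\]
The Schwarz inequality then gives $Z\le(1+C\zeta)\|J\|$.

In the first term on the right of (8) we replace $B\times\hat x$ by $v=\beta\times\hat x$, with an error $C\zeta P/(\omega r)$. With $\chi=p\cdot v$ we have exactly
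\[
v=\nabla\chi+(t\cdot v-p\cdot v')\nabla s .
\]
The term in $v'$ gives another error of the same size. The term in $t\cdot v$ gives the cell average of $\int I^*\,t\cdot v\,ds$. Since $|t\cdot v|\le|\beta_\perp|$, it is at most
\[
X\|\beta_\perp\|_M\le\frac{2XY}{\omega\sigma r}\le\frac{Z^2}{\omega\sigma r}\le(1+C\zeta)\frac P{\omega r}.
\]
These terms make up $F_1$.

Now extend $\chi$ by cutting it off in the tubes of diameter $3d/2$. Then $\langle J^*\cdot\nabla\chi\rangle=\langle J_L^*\cdot\nabla\chi\rangle$ and $\|\nabla\chi\|\le C(\|B\|+r\|\nabla B\|)$. We include this term in $F_2$. Its cross terms are at most $C\omega\epsilon_0\theta|E_0B_0|+C\zeta\sqrt{P_EP_B}/(\omega r)$, and the second of these only changes $\ell$ by a relative amount $C\zeta$. So (9) holds with $\ell=r(1-C\zeta)$ and $c_1=C$, which is (5).

Upper bounds follow from a comparison inequality, a form of the minimum principle of Cherkaev and Gibiansky [13]. Let $j$ and $B_0$ be real. Let $J^0$ be a real current in $M$ with $\langle J_z^0\rangle=j$, and write ${\cal A}[J^0]=\lambda\hat z+g$ in $M$, with $\lambda$ a real constant. Then
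\begin{equation}
P\le Q:=\|J^0\|^2/\sigma+\sigma\omega^2\|g\|_M^2,
\qquad |(E_0+i\omega\lambda)j|\le Q\ \ {\rm if}\ B_0=0 .
\end{equation}
Indeed, multiply (1) by $J^*-J^0$, average, and take real parts. The result is $P={\rm Re}\langle J^*\cdot(J^0/\sigma+i\omega g)\rangle\le\sqrt{PQ}$. For $B_0=0$, multiplying (1) by $J^0$ and using symmetry gives $(E_0+i\omega\lambda)j=\langle J\cdot(J^0/\sigma-i\omega g)\rangle$, which proves the second inequality.

For example, take one straight round wire on the $z$ axis, with filling fraction $f$. A uniform $J^0$ gives $\epsilon''\le|\epsilon-1|^2(k^2\delta^2/2f)(1+O(d^4/\delta^4))$. In the magnetic problem $J^0=0$ gives $\nu\le fd^2/(8\delta^2)$. The product is asymptotic to $(kd/4)^2|\epsilon-1|^2$ as $d/\delta\to0$, so the constant in (5) is sharp.

We turn to the cables of (iii). In a square of side $w=nd$, draw a closed serpentine $\Gamma$, staying a distance $d$ from the edges. It consists of parallel passes $2d$ apart, bends of radius $d$, and one return pass. Adjust its length to be $2Nd$ with $N$ an integer, and parametrize it by arc length. The curves
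\[
z\mapsto\big(\Gamma(2d(l+z/w)),\,z\big),\qquad l=0,\dots,N-1,
\]
are the axes of $N$ strands of diameter $d$, which we call a bar. Each strand takes the place of the next after one period $h=w$, so in the periodic cell a bar is a single closed wire. Its slope is $2/n$ and $\kappa d=O(n^{-2})$. For large $n$ it satisfies the spacing condition in (ii). As $n\to\infty$ the strands fill the square uniformly, with fraction $\pi/16$.

Let $\varrho,\varphi$ be polar coordinates. Divide the shell $\Sigma:|\varrho-b|<w/2$ into equal sectors of width $w+O(w^2)$ and put a rigid copy of the bar in each. Let $w_m$ be the metal area per unit circumference. We first let $w\to0$ and then $n\to\infty$, and $\eta$ denotes any quantity that vanishes in this double limit. The constants $C$ are now independent of $w$ and $n$, while $C_n$ may depend on $n$.

Let ${\cal W}$ be the space of real currents that are uniform on each wire section and directed along $t$, with one free amplitude per bar. These currents have no divergence. For $F\in{\cal W}$, let $\tilde F$ be the axial current obtained by spreading the current of each bar uniformly over its sector. Write $\|\cdot\|_-$ for the norm dual to $\|\nabla\cdot\|$ on fields of zero mean. For currents without divergence, $\langle F\cdot A[F]\rangle$ is comparable to $\mu_0\|F\|_-^2$. We need three estimates:
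\begin{gather}
\|G\|_\Sigma\le C\sqrt w\,\|\nabla G\|\quad{\rm if}\ \langle G\rangle=0,\\
|\langle(F-\tilde F)\cdot G\rangle|\le\eta w\|\tilde F\|\,\|\nabla G\|_\Sigma,\\
\|F\|\le C\|\tilde F\|\le C\|F\|_-/w\quad{\rm if}\ \langle F\rangle=0 .
\end{gather}
The first is the trace inequality on cylinders, integrated across the shell.

For the second, rescale one period of a sector to unit size. There $F-\tilde F$ has zero mean, because $\Gamma$ is closed. After normalization it is bounded in $L^2$ and tends weakly to zero as $n\to\infty$. The compactness of $H^1$ in $L^2$ gives (12).

For the third, test $\tilde F$ with one bump function per sector, with amplitude proportional to $\tilde F$. This gives $\|\tilde F\|\le C\|\tilde F\|_-/w$, and (12) lets us replace $\tilde F$ by $F$ on the right.

The perfectly conducting tube provides a first approximation. Its current $K(\varphi)$ minimizes
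\begin{equation}
\tfrac12\langle J\cdot A[J]\rangle-B_0\langle xJ_z\rangle
\end{equation}
among axial surface currents with $\langle J_z\rangle=j$. Its potential is ${\cal A}=(\lambda+V_0)\hat z$, where $V_0$ vanishes at $\varrho=b$ and is smooth up to each side. For $B_0=0$ we have $\epsilon_t=1-j/(\omega^2\epsilon_0\lambda)$. Define
\[
V=V_0-\tfrac12\mu_0wK(\varphi)\Big(\frac{|\varrho-b|}w-\frac12\Big)^2\ \ {\rm in}\ \Sigma,\qquad V=V_0\ \ {\rm elsewhere}.
\]
Applying $-\nabla^2-k^2$ shows that the added term replaces the surface current by the density $K/w$ in $\Sigma$, up to a bounded density in $\Sigma$. By (11), that remainder has $\|\cdot\|_-\le Cw$. Across the shell, ${\rm curl}(V\hat z)$ varies linearly from $B_-$ to $B_+$, up to $O(w)$.

Let $J^a\in{\cal W}$ give each bar the current that $K$ carries in its sector. By (12),
\[
{\cal A}[J^a]=(\lambda+V)\hat z+R,\qquad\|\nabla R\|\le\eta\sqrt w,\qquad\langle R\rangle=O(w^2).
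\]

The voltages along different bars must still be equalized. Let $J^1=J^a+F$ minimize (14) in ${\cal W}$ at fixed $j$. Then $\langle F\rangle=0$, and ${\cal A}[J^1]-\lambda_1\hat z$ is orthogonal to ${\cal W}$ for some constant $\lambda_1$. In particular
\[
\langle F\cdot A[F]\rangle=-\langle F\cdot R\rangle-\langle(F-\tilde F)\cdot V\hat z\rangle-\langle\tilde F_zV\rangle .
\]
By (12) and (13), the first two terms on the right are at most $\eta\sqrt w\|F\|_-$. In the third, $\tilde F$ does not depend on $\varrho$ inside $\Sigma$. The radial mean of $V$ is $w$ times a fixed smooth function of $\varphi$, plus $O(w^2)$. Extending that function smoothly to the cell bounds the third term by $Cw\|F\|_-$.

Hence $\|F\|_-\le\eta\sqrt w$, and (13) gives $\|F\|\le\eta/\sqrt w$. Since the strands become uniformly distributed, $J^1$ and its magnetic field $B^1$ satisfy
\begin{equation}
\|J^1\|^2\le\frac{1+\eta}{a^2w_m}\oint K^2ds,\qquad
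\|B^1\|_M^2\le\frac{(1+\eta)w_m}{3a^2}\oint(B_-^2+B_-B_++B_+^2)\,ds .
\end{equation}
Testing the orthogonality relation with equal currents in all bars, and using (11), also gives
\begin{equation}
|\lambda_1-\lambda|\le C\sqrt w,\qquad\|{\cal A}[J^1]-\lambda_1\hat z\|_M\le Cw .
\end{equation}

Next we show that ${\cal A}[J^1]-\lambda_1\hat z$ is nearly a gradient in each wire. Let $\Phi$ be its line integral, first along the axis and then along the radius to $\gamma(s)+p$. By Stokes' theorem the remainder $g={\cal A}[J^1]-\lambda_1\hat z-\nabla\Phi$ has components
\[
g_\perp=\int_0^1\tau\,(B_\tau\times p)_\perp\,d\tau,\qquad
g\cdot t=\int_0^1\frac{1-\tau\gamma''\cdot p}{1-\gamma''\cdot p}\;t\cdot(B_\tau\times p)\,d\tau ,
\]
where $B_\tau=B^1(\gamma+\tau p)$. Replace $B_\tau$ by the section mean $\beta$ of $B^1$. Up to a factor $1+O(\kappa r)$, the mean of $|g|^2$ becomes $r^2|\beta_\perp|^2/4+r^2|\beta_\parallel|^2/8$. The Sobolev embedding of $H^1$ in $L^4$ on a disc gives $\|B_\tau-\beta\|_M\le C\tau^{-1/2}r\|\nabla B^1\|$, which is integrable in $\tau$. Also $r\|\nabla B^1\|\le C\sqrt w/n$ by (2) and (15). Therefore
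\begin{equation}
\|g\|_M\le\tfrac14d\,\big(\|B^1\|_M+\eta\sqrt w\,\big).
\end{equation}
We make $\Phi$ single valued on each wire by moving a multiple of $\nabla s$ into $g$. The new $g$ is orthogonal to ${\cal W}$, as both other terms are. It is thus obtained from the old one by a projection that is orthogonal up to $O(\kappa r)$, and (17) still holds. By (16), $\|\nabla\Phi\|_M\le Cw$.

It remains to supply the charges that cancel $\nabla\Phi$. For fixed $n$, every bar is a scaled copy of one smooth connected shape and lies in its own sector. So any function $\chi$ on $M$, after subtraction of a constant on each bar, has a periodic extension with
\begin{equation}
\|\nabla\chi\|\le C_n\|\nabla\chi\|_M .
\end{equation}
Consider the currents $G$ that equal a gradient $\nabla\chi$ in $M$ and vanish outside. On them define $TG$ as the restriction of $G_L$ to $M$. This operator is symmetric, with $\langle G\cdot TG\rangle=\|G_L\|^2$. Moreover $\|G\|^2=\langle G_L\cdot\nabla\chi\rangle\le C_n\|G_L\|\|G\|$, so $T$ has an inverse of norm at most $C_n^2$.

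Put $J^2=(k^2/\mu_0)T^{-1}\nabla\Phi$. Then $\|J^2\|\le C_nw$, and
\[
{\cal A}[J^1+J^2]=\lambda_1\hat z+g+A[J^2]\quad{\rm in}\ M .
\]
Using (11) twice gives $\|A[J^2]\|_M\le Cw\|J^2\|\le C_nw^2$. This is negligible beside the bound (17), which is of order $w^{3/2}/n$. The current $J^2$ changes $j$ by at most $C_nw^{3/2}$. We restore $j$ by adding a multiple of that size of the trial current for the electric problem. Now (10), (15) and (17) give
\begin{equation}
P\le\frac{1+\eta}{a^2}\oint\Big[\frac{K^2}{\sigma w_m}+\frac{\sigma\omega^2d^2w_m}{48}(B_-^2+B_-B_++B_+^2)\Big]ds .
\end{equation}
Choose $n$ so that $w_m\simeq2\sqrt3\,\delta^2/d$. Then $n$ is of order $\delta^2/d^2$, and (19) becomes (6). The second inequality of (10), with (16), gives $\epsilon\to\epsilon_t$.

Finally we check that $\theta\to0$. At fixed $d/\delta$, (19) gives $\|J\|\le C_n/\sqrt w$ for the exact solutions. Then (11) gives $\|B\|\le C_n$ and $\|A\|_M\le C_n\sqrt w$. Testing (1) with equal bar currents bounds $E_0$, and (1) then gives $\|E_L\|_M\le C_n\sqrt w$. Write $E_L=\nabla\chi$. Since $J$ is supported in $M$, the quantity $\langle J_L^*\cdot\nabla\chi\rangle$ depends only on $\nabla\chi$ in $M$. So (18) implies $\|E_L\|\le C_n\|E_L\|_M\to0$. This completes the proof of (iii).

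The lower bounds in (iv) follow from (4), since $\epsilon''+\nu\ge2\sqrt{\epsilon''\nu}$ and $|\epsilon-1|-\theta\ge1$. For the upper bound, set $b=a/4$. The ratio $\lambda/(\mu_0ja^2)$ is positive and stays bounded as $ka\to0$, so we can fix $ka$ with $\epsilon_t\le-2$. Take $n$ of order $\max(n_0,\delta^2/d^2)$, with $n_0$ a large absolute constant. Then (19) and (3) give $\epsilon''+\nu\le Ckd$.

The comparison with solid wires is simplest for $b\ll a$. The field inside the tube is then negligible. One has $K\simeq ja^2/(2\pi b)$ in the electric problem and $|K|\simeq2|B_0\cos\varphi|/\mu_0$ in the magnetic one. To leading order (6) reads
\[
\epsilon''\le|\epsilon-1|^2\,\frac{k^2a^2d}{4\sqrt3\,\pi b},\qquad
\nu\le\frac{2\pi bd}{\sqrt3\,a^2},\qquad
\sqrt{\epsilon''\nu}\le\frac{kd}{\sqrt6}\,|\epsilon-1| .
\]
The first two bounds are $d/(\sqrt3\,\delta)$ times the losses of a solid wire of radius $b$, whose surface resistance is $\omega\mu_0\delta/2$. The third is within a factor $4/\sqrt6<1.64$ of the sharp bound (5).

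These results have limits. Inequalities (4) and (5) give no information when $\theta$ is large, and the constant $1/100$ is not optimized. Statement (iii) is asymptotic, and we have not estimated how small $k\delta$ must be for a given $d/\delta$. We also assume a local conductivity, which requires strands thicker than the electron mean free path. For Cu at 11 GHz, where $\delta\simeq0.63\,\mu$m, this leaves a limited range of $d$, and we do not claim a working design at that frequency. Both restrictions ease as the frequency is lowered.

In conclusion, thickening the wires, as proposed in [3] and optimized in [6], cannot bring the loss of an inductive array with ${\rm Re}\,\epsilon\le-1$ below order $k\delta$, whatever their shape. Below the skin depth the least loss is proportional to the thickness, and braided cables attain this order. In the good-conductor limit, the most transparent arrays are therefore made of many thin wires.

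\bigskip
REFERENCES.

1. J. B. Pendry, A. J. Holden, W. J. Stewart and I. Youngs, Phys. Rev. Lett. 76, 4773 (1996).

2. R. A. Shelby, D. R. Smith and S. Schultz, Science 292, 77 (2001).

3. N. Garcia and E. V. Ponizovskaya, arXiv:cond-mat/0206460 (2002).

4. P. Marko\v{s} and C. M. Soukoulis, Opt. Lett. 28, 846 (2003); arXiv:cond-mat/0212343.

5. A. L. Pokrovsky and A. L. Efros, Phys. Rev. Lett. 89, 093901 (2002); S. I. Maslovski, S. A. Tretyakov and P. A. Belov, Microwave Opt. Technol. Lett. 35, 47 (2002).

6. R. Balafendiev, C. Simovski, A. J. Millar and P. Belov, Phys. Rev. B 106, 075106 (2022); arXiv:2203.10083.

7. O. D. Miller and F. Monticone, arXiv:2605.24738 (2026). For planar inductors see M. I. Abdelrahman, M. Ciabattoni and F. Monticone, arXiv:2604.20497 (2026).

8. C. R. Sullivan, IEEE Trans. Power Electron. 14, 283 (1999); C. R. Sullivan and R. Y. Zhang, Simplified design method for litz wire, Proc. IEEE APEC (2014).

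9. A. Kurs, M. Kesler and S. G. Johnson, Appl. Phys. Lett. 98, 172504 (2011).

10. M. G. Silveirinha, Phys. Rev. B 75, 115104 (2007).

11. F. Rellich, Math. Z. 46, 635 (1940).

12. L. E. Payne and H. F. Weinberger, Arch. Rational Mech. Anal. 5, 286 (1960); M. Bebendorf, Z. Anal. Anwendungen 22, 751 (2003).

13. A. V. Cherkaev and L. V. Gibiansky, J. Math. Phys. 35, 127 (1994).

\end{document}
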